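\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}

\newcommand*{\R}{\mathbb R}
\newcommand*{\Z}{\mathbb Z}
\newcommand*{\T}{\mathbb T}
\newcommand*{\g}{\mathfrak g}
\newcommand*{\F}{\mathcal F}
\newcommand*{\E}{\mathcal E}
\newcommand*{\D}{\mathcal D}
\newcommand*{\Hs}{\mathcal H}
\newcommand*{\Ker}{\mathcal A}
\newcommand*{\Bound}{\mathbb B}
\newcommand*{\Cst}{\mathrm C^*}
\newcommand*{\Cont}{\mathrm C}
\newcommand*{\Cc}{\mathrm{C_c}}
\newcommand*{\Cci}{\mathrm C_{\mathrm c}^\infty}
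\newcommand*{\Gc}{\Gamma_{\mathrm c}}
\newcommand*{\dd}{\,\mathrm d}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\norm}[1]{\lVert#1\rVert}
\newcommand*{\braket}[2]{\langle#1\mid#2\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title{An infinitesimal universal property for groupoid C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the $\Cst$-algebra of a Lie groupoid with simply connected source fibres is universal for those representations of its Lie algebroid on Hilbert modules in which a single Laplace operator is essentially self-adjoint and regular. For Lie groups, this is Nelson's integrability theorem. The groupoid need not be Hausdorff, and its object space need not be compact. We also construct a $\Cst$-algebra with the same universal property for every Lie algebroid, even if it belongs to no Lie groupoid, and for every singular foliation. This extends Connes' deformation and the analytic index to all Lie algebroids.
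\end{abstract}
\maketitle

\section{Introduction}

The $\Cst$-algebra of a simply connected Lie group~$H$ can be described without mentioning the group. Let $X_1,\dots,X_n$ be a basis of its Lie algebra. By a theorem of Nelson \cite[Theorem~5]{Nelson}, a representation of the Lie algebra by skew-symmetric operators on a dense subspace of a Hilbert space comes from a unitary representation of~$H$ as soon as the operator $\Delta=-\sum X_i^2$ is essentially self-adjoint. Pierrot~\cite{Pierrot} has carried this over to Hilbert modules. In that form, the theorem is a universal property. It presents $\Cst(H)$ by generators and relations or, in the terminology of Meyer~\cite{Meyer}, as a $\Cst$-hull of the enveloping algebra.

Now let $G$ be a Lie groupoid with Lie algebroid~$A$. Renault~\cite{Renault} describes the Hilbert space representations of $\Cst(G)$ by measurable representations of~$G$. Buss, Holkar and Meyer~\cite{BHM} describe its representations on Hilbert modules by a universal property. Both descriptions are global. The operators that arise in geometry and quantum mechanics, however, are differential operators, and what they form at first is a representation of~$A$. Nelson's proof gives no way to get from there to~$G$. It rests on analytic vectors, whereas the structure functions of~$A$ are merely smooth. Moreover, exponentiating sections of~$A$ only produces operators for bisections, whereas a representation of~$G$ has to account for single arrows.

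We prove Nelson's theorem for all Lie groupoids with simply connected source fibres and for all Hilbert modules. A representation of~$A$ in which one Laplace operator has a self-adjoint and regular closure is obtained by differentiating a unique representation of~$\Cst(G)$, and every representation of~$\Cst(G)$ arises in this way (Theorems \ref{the:main} and~\ref{the:groupoid}). Thus $\Cst(G)$ is the $\Cst$-hull of the algebra of invariant differential operators. We allow non-Hausdorff groupoids, because passing to simply connected fibres often destroys the Hausdorff property.

The resulting universal property refers only to~$A$. So it makes sense also if $A$ is not the Lie algebroid of any Lie groupoid. Such Lie algebroids exist \cite{AM,CF}. They integrate to stacky groupoids~\cite{TZ}, to which the usual construction of a convolution algebra does not apply. We show that, nevertheless, every Lie algebroid has a $\Cst$-algebra with our universal property. The same holds for singular foliations and, more generally, for the singular subalgebroids of Zambon~\cite{Zambon}. As an application, we attach to every Lie algebroid a deformation from $\Cont_0(A^*)$ to $\Cst(A)$ and an analytic index. For Lie groupoids, these are due to Connes~\cite{Connes}, Monthubert and Pierrot~\cite{MP}, and Landsman and Ramazan~\cite{LR}. The deformation is a continuous field whenever $A$ is integrable along a dense set of leaves.

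Several parts of this picture have precedents. That representations of a groupoid $\Cst$-algebra make elliptic operators self-adjoint and regular goes back to Nelson and Stinespring~\cite{NS} for groups on Hilbert spaces. It is due to Vassout~\cite{Vassout} for Lie groupoids with compact object space; see \cite{AS2} for singular foliations. Our main concern is the converse. This problem is also taken up in the G\"ottingen doctoral thesis of G.-D.~Busche, where, as far as we know, integration is achieved in special cases only. Our first step adapts Nelson's commutator theorem (see~\cite{FL}) to Hilbert modules. Its use for integrating Lie algebra representations is an idea found in \cite{Froehlich,TL}. Our kernels, which are indexed by products of flows, are modelled on the path holonomy bi-submersions of Androulidakis and Skandalis~\cite{AS1}. We do not compare our $\Cst$-algebra of a singular foliation with theirs. Already for regular foliations, ours belongs to the monodromy groupoid and theirs to the holonomy groupoid.

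In what follows, $M$ is a second countable, Hausdorff manifold and $A\to M$ is a Lie algebroid. We write $X(f)$ for the derivative of a function~$f$ along the anchor of a section~$X$. A representation of a $\Cst$-algebra on a Hilbert module is a nondegenerate $^*$-homomorphism to the adjointable operators. Section~\ref{sec:flows} collects facts about flows of sections, and Section~\ref{sec:universal} states the universal property. Integration and differentiation of representations are constructed in Sections \ref{sec:integration} and~\ref{sec:differentiation} and shown to be mutually inverse in Section~\ref{sec:versus}. Section~\ref{sec:groupoids} identifies our $\Cst$-algebra with the groupoid $\Cst$-algebra. Section~\ref{sec:nonintegrable} treats Lie algebroids without a groupoid.

\section{Modules of sections and their flows}
\label{sec:flows}

\begin{definition}
A \emph{Lie module} is a submodule~$\g$ of the $\Cont^\infty(M,\R)$-module $\Gc(A)$ of compactly supported smooth sections that is closed under the bracket and is generated by a countable family~$(X_i)$ whose supports form a locally finite family.
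\end{definition}

The main example is $\g=\Gc(A)$. The Lie modules in $\Gc(TM)$ are the singular foliations.

A family $(X_i)$ as above defines a formal sum $\Delta=-\sum_i X_i^2$, which we call a \emph{Laplacian}. It is \emph{complete} if there are $\chi_k\in\Cci(M)$ with $0\le\chi_k\le1$ that converge to~$1$ uniformly on compact sets and satisfy
\begin{equation}
\label{eq:complete}
\lim_{k\to\infty}\Bigl\lVert\sum_i X_i\bigl(X_i(\chi_k^2)\bigr)\Bigr\rVert_\infty=0.
\end{equation}
This is automatic if $M$ is compact. In general, it can be arranged by multiplying each~$X_i$ with a positive constant. Indeed, choose a proper smooth function $h\ge0$ and rescale so that $\sum_i\norm{X_i(h)}_\infty^2+\norm{X_i(X_i(h))}_\infty<\infty$. Then take $\chi_k=\vartheta(h/k)$ with a bump function~$\vartheta$ that is~$1$ near~$0$. From now on, we fix~$\g$ and a generating family~$(X_i)$ with complete Laplacian.

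The anchor of $X\in\g$ has a complete flow~$\theta^X_t$. The derivation $[X,\cdot\,]$ generates a one-parameter group~$\Ad^X_t$ of automorphisms of the Lie algebroid. It acts on functions by $\Ad^X_t f=f\circ\theta_t^X$, and it satisfies
\[
\partial_t\Ad^X_tY=\Ad^X_t[X,Y]=[X,\Ad^X_tY].
\]
For a function~$f$ on $\R^n\times M$, let $f_t\coloneqq f(t,\cdot\,)$. A \emph{smooth family} in~$\g$ is a finite sum $Y(t)=\sum_i c_{i,t}X_i$ with $c_i\in\Cont^\infty(\R^n\times M,\R)$.

\begin{lemma}
\label{lem:flow}
If $X\in\g$ and $Y(s)$ is a smooth family, then $\Ad_t^XY(s)$ is a smooth family in the variables $(t,s)$.
\end{lemma}

\begin{proof}
It suffices to treat $Y(s)=X_i$. Let $I$ be the finite set of indices~$i$ for which $\supp X_i$ meets $\supp X$. If $i\notin I$, then $\Ad^X_tX_i=X_i$. If $i\in I$, then $[X,X_i]$ is supported in $\supp X$, and multiplying by a cut-off function gives $[X,X_i]=\sum_{j\in I}c_{ij}X_j$. Hence
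\[
\partial_t\Ad_t^XX_i=\sum_{j\in I}(c_{ij}\circ\theta^X_t)\Ad^X_tX_j.
\]
At each point of~$M$, this is a linear ordinary differential equation. Its fundamental solution is smooth on $\R\times M$ and provides the required coefficients.
\end{proof}

A \emph{word} is a finite sequence $w=(Z_1,\dots,Z_n)$ of members of the family~$(X_i)$. For $t\in\R^n$, let
\begin{equation}
\label{eq:Yj}
\Ad_w(t)\coloneqq\Ad^{Z_1}_{t_1}\dotsm\Ad^{Z_n}_{t_n},\qquad
Y_j(t)\coloneqq\Ad^{Z_1}_{t_1}\dotsm\Ad^{Z_{j-1}}_{t_{j-1}}Z_j.
\end{equation}
The $Y_j$ are smooth families by Lemma~\ref{lem:flow}. Let $I_y$ be the ideal of smooth functions that vanish at $y\in M$. We call $(t,y)$ \emph{regular} for~$w$ if $Y_1(t),\dots,Y_n(t)$ span $\g/I_y\g$. For $\g=\Gc(A)$, this means that their values at~$y$ span~$A_y$. Let $\Reg(w)\subseteq\R^n\times M$ be the set of regular points.

\begin{lemma}
\label{lem:regular}
The set $\Reg(w)$ is open. If $Z(t)$ is a smooth family and $f\in\Cci(\Reg(w))$, then there are $c_j\in\Cci(\Reg(w))$ with $f_tZ(t)=\sum_j c_{j,t}Y_j(t)$.
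\end{lemma}

\begin{proof}
Let $(t_0,y)$ be regular. Only finitely many~$X_i$ fail to vanish near~$y$. Collect them in a column~$\mathbf X$, and collect the $Y_j(t)$ in a column~$\mathbf Y(t)$. Near~$y$, we have $\mathbf Y(t)=a_t\mathbf X$ for a smooth matrix function~$a$. By regularity, $\mathbf X=b\mathbf Y(t_0)+e\mathbf X$ near~$y$ for a constant matrix~$b$ and a smooth matrix function~$e$ with $e(y)=0$. Thus
\[
b\mathbf Y(t)=\bigl(1-e+b(a_t-a_{t_0})\bigr)\mathbf X.
\]
The matrix on the right is invertible near $(t_0,y)$. There, each~$X_i$ is a combination of the~$Y_j(t)$ with smooth coefficients. This proves openness, and a partition of unity gives the second claim.
\end{proof}

\section{The universal property for Lie algebroids}
\label{sec:universal}

Let $\F$ be a Hilbert module over a $\Cst$-algebra~$D$.

\begin{definition}
\label{def:rep}
A \emph{representation}~$\pi$ of~$\g$ on~$\F$ consists of a representation~$\varphi$ of $\Cont_0(M)$ on~$\F$, a dense submodule $\D\subseteq\F$ with $\varphi(\Cci(M))\D=\D$, and an $\R$-linear map $X\mapsto\pi(X)$ from~$\g$ to the $D$-linear maps $\D\to\D$, such that
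\begin{enumerate}[label=\textup{(R\arabic*)}]
\item\label{R1} $\braket{\pi(X)\xi}{\eta}=-\braket{\xi}{\pi(X)\eta}$,
\item\label{R2} $[\pi(X),\pi(Y)]=\pi([X,Y])$,
\item\label{R3} $[\pi(X),\varphi(f)]=\varphi(X(f))$,
\item\label{R4} $\pi(fX)=\varphi(f)\pi(X)+\frac12\varphi(X(f))$
\end{enumerate}
for all $X,Y\in\g$, $\xi,\eta\in\D$ and real-valued $f\in\Cci(M)$.
\end{definition}

These are the relations satisfied by Lie derivatives of half-densities. We usually write $f$ and~$X$ for $\varphi(f)$ and~$\pi(X)$. Each $\xi\in\D$ has \emph{compact support}, that is, $\chi\xi=\xi$ for some $\chi\in\Cci(M)$. By \ref{R3} and~\ref{R4}, $X\xi=0$ if the supports of $X$ and~$\chi$ are disjoint. Hence $\Delta$ is a well-defined operator on~$\D$.

Each $\pi(X)$ has a skew-symmetric closure~$\bar X$. Let $\D^\infty$ be the set of compactly supported vectors that lie in the domain of every finite product of such closures. It is invariant under the closures and, by~\ref{R3}, under $\Cci(M)$. Pairing with vectors in~$\D$ shows that \ref{R1}--\ref{R4} hold on~$\D^\infty$. We get a representation~$\pi^\infty$ that extends~$\pi$ and has the same closures~$\bar X$. We call~$\pi$ \emph{maximal} if $\pi=\pi^\infty$. Two representations have the same maximal extension if and only if they have the same~$\varphi$ and the same closures.

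\begin{definition}
A representation is \emph{integrable} if $(1+\Delta)\D$ is dense in~$\F$. It is \emph{exponentiable} if each~$\bar X$ generates a strongly continuous group of unitaries~$e^{tX}$ and
\begin{equation}
\label{eq:covariance}
e^{tX}fe^{-tX}=\Ad^X_tf,\qquad
e^{tX}\,\bar Y\,e^{-tX}=\overline{\Ad^X_tY}
\end{equation}
for all $X,Y\in\g$, $f\in\Cont_0(M)$ and $t\in\R$.
\end{definition}

Since $\Delta\ge0$, integrability says that the closure of~$\Delta$ is self-adjoint and regular. On a Hilbert space, this is Nelson's condition that $\Delta$ be essentially self-adjoint.

Let $\E$ be a $\Cst$-correspondence from~$D$ to another $\Cst$-algebra. The operators $\pi(X)\otimes1$ on the span of the vectors $\xi\otimes e$ with $\xi\in\D$ and $e\in\E$ are well defined because they are skew-symmetric. They form a representation $\pi\otimes\E$ on $\F\otimes_D\E$. If $\pi$ is integrable, so is $\pi\otimes\E$. If $\pi$ is exponentiable, so is $\pi\otimes\E$, with the unitaries $e^{tX}\otimes1$. Indeed, the generator of $e^{tX}\otimes1$ extends $\pi(X)\otimes1$, and it is its closure because $(1-\pi(X))\otimes1$ has dense range. The second relation in~\eqref{eq:covariance} is equivalent to a relation between unitary groups, which survives tensoring.

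\subsection{The representation on the groupoid \texorpdfstring{$\Cst$}{C*}-algebra}
\label{sec:tautological}

Let $G$ be a second countable Lie groupoid with Lie algebroid~$A$. We assume that $M$ and the source fibres are Hausdorff, but $G$ need not be. Sections~$X$ of~$A$ correspond to right invariant vector fields~$X^R$ tangent to the source fibres. For $X\in\Gc(A)$, the flow~$\Theta^X_t$ of~$X^R$ is complete. A positive density on~$A$ gives a smooth left Haar system~$\alpha$ and a corresponding right Haar system~$\tilde\alpha$. As usual, $\Cc(G)$ and $\Cci(G)$ are spanned by compactly supported functions on open Hausdorff subsets, and $\Cst(G)$ is the full $\Cst$-algebra of $(G,\alpha)$.

For $k\in\Cci(G)$, let
\[
\varphi(f)k\coloneqq(f\circ r)\,k,\qquad
\pi_G(X)k\coloneqq X^R(k)+\tfrac12\dive_{\tilde\alpha}(X^R)\,k.
\]
Thus $\pi_G(X)$ is the Lie derivative of half-densities along the source fibres. These operators commute with right convolution, and they satisfy \ref{R1}--\ref{R4} for the inner product $k^**k'$. So they define a representation~$\pi_G$ of $\Gc(A)$ on the Hilbert module $\Cst(G)$, whose domain is the submodule generated by $\Cci(G)$.

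Pulling back half-densities along~$\Theta^X_t$ defines a group of unitaries that leaves $\Cci(G)$ invariant. Its generator extends $\pi_G(X)$. An invariant dense subspace of the domain of a generator is a core, so the generator is the closure of $\pi_G(X)$. The relations~\eqref{eq:covariance} are clear. Thus $\pi_G$ is exponentiable.

\subsection{Formulation of the universal property}

\begin{theorem}
\label{the:main}
Let $\g$ be a Lie module with a complete Laplacian.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{main:a} Every integrable representation of~$\g$ is exponentiable. A maximal representation is integrable if and only if it is exponentiable.
\item\label{main:b} There is a separable $\Cst$-algebra $\Cst(\g)$ together with bijections, for all Hilbert modules~$\F$, between representations of $\Cst(\g)$ on~$\F$ and maximal integrable representations of~$\g$ on~$\F$. If $\sigma$ corresponds to~$\pi$, then the following hold.
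\begin{enumerate}[label=\textup{(\arabic*)}]
\item A bounded module map intertwines $\sigma$ with another representation~$\sigma'$ if and only if it intertwines $\pi$ with the corresponding representation~$\pi'$.
\item For any $\Cst$-correspondence~$\E$, the representation $\sigma\otimes1$ corresponds to $(\pi\otimes\E)^\infty$.
\end{enumerate}
These properties determine $\Cst(\g)$ up to a canonical isomorphism.
\end{enumerate}
\end{theorem}

By~\ref{main:a}, neither the class of maximal integrable representations nor $\Cst(\g)$ depends on the choice of the complete Laplacian. We write $\Cst(A)$ for $\Cst(\Gc(A))$.

\begin{theorem}
\label{the:groupoid}
Let $G$ be as in Section~\textup{\ref{sec:tautological}}, with connected source fibres. The representation~$\pi_G^\infty$ corresponds to a surjective $^*$-homomorphism $\Psi\colon\Cst(A)\to\Cst(G)$. If the source fibres of~$G$ are simply connected, then $\Psi$ is an isomorphism.
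\end{theorem}

Assume that the source fibres are simply connected. Then every integrable representation of~$A$ is a restriction of the derivative of a unique representation of $\Cst(G)$. If $G$ is Hausdorff, the latter is a representation of $(G,\alpha)$ in the sense of \cite[Section~3]{BHM}. If $M$ is a point, we recover the theorems of Nelson and Pierrot.

If $A=TM$ with $M$ connected, then $G$ is the fundamental groupoid. Its $\Cst$-algebra is $\Cst(\pi_1M)\otimes\mathbb K(L^2M)$ by \cite[Theorem~3.1]{MRW}. So the integrable representations of the canonical commutation relations on~$M$ are classified by the unitary representations of $\pi_1M$.

If $A$ comes from an action of a simply connected Lie group~$H$ on~$M$, then $\Cst(A)\cong H\ltimes\Cont_0(M)$. In this case, we get an infinitesimal criterion for systems of imprimitivity.

\section{Integration}
\label{sec:integration}

We first pass from the Laplacian to the flows. Bounded sets in a Hilbert module need not be weakly compact, so all limits below are taken in norm.

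\begin{proposition}
\label{pro:commutator}
Integrable representations are exponentiable.
\end{proposition}

\begin{proof}
Let $N\coloneqq1+\Delta$. For $\xi\in\D$,
\[
\braket{\xi}{N\xi}=\braket\xi\xi+\sum_i\braket{X_i\xi}{X_i\xi}.
\]
Since $N\D$ is dense, $N^{-1}$ extends to a positive contraction $R\in\Bound(\F)$ with dense range. For $k=1,2$, give $\F^k\coloneqq R^{k/2}\F$ the norm $\norm{R^{k/2}\eta}_k\coloneqq\norm\eta$. Then $\D$ is dense in $\F^2$ and in~$\F^1$, and $N$ extends to $R^{-1}\colon\F^2\to\F$. For $\xi\in\D$, we have $\norm\xi_1^2=\norm{\braket\xi{N\xi}}$. Thus each~$X_i$ extends to a bounded map $\F^1\to\F$. By~\ref{R4}, so does each $X\in\g$, and smooth families give smooth families of such maps. These extensions are restrictions of the closures.

Fix $X\in\g$, and let $W_i\coloneqq[X_i,X]$. Only finitely many~$W_i$ are non-zero, and
\begin{equation}
\label{eq:NX}
[N,X]=-\sum_i(X_iW_i+W_iX_i).
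\end{equation}
Hence $\norm{\braket\zeta{[N,X]\xi}}\le C\norm\zeta_1\norm\xi_1$ for $\zeta,\xi\in\D$. Here and below, the constants~$C$ depend on~$X$. For $\zeta=X\xi$, we have
\[
\braket\zeta{N\zeta}=-\braket{X\zeta}{N\xi}+\braket\zeta{[N,X]\xi}.
\]
This gives $\norm{X\xi}_1\le C\norm\xi_2$. So every element of~$\g$ is bounded as a map $\F^2\to\F^1$. By~\eqref{eq:NX}, there is a bounded linear map $T\colon\F\to\F$ with $[N,X]=TN$ on~$\D$. By continuity,
\[
\braket{N\zeta}{X\xi}+\braket{X\zeta}{N\xi}=\braket\zeta{TN\xi}
\]
for all $\zeta,\xi\in\F^2$. Taking $\xi=R\eta$ yields
\begin{equation}
\label{eq:XR}
XR\eta=R(X+T)\eta\qquad\text{for }\eta\in\F^2.
\end{equation}

For $\eps>0$, let $J\coloneqq(1+\eps N)^{-1}$, $X_\eps\coloneqq JXJ$ and $T_\eps\coloneqq JTJ$. The operator~$X_\eps$ is bounded and skew-adjoint, and $X_\eps R=R(X_\eps+T_\eps)$ by~\eqref{eq:XR}. Hence the unitaries $U_\eps(t)\coloneqq\exp(tX_\eps)$ satisfy
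\[
U_\eps(t)R=RV_\eps(t),\qquad V_\eps(t)\coloneqq\exp\bigl(t(X_\eps+T_\eps)\bigr).
\]
The Dyson series of~$V_\eps$ in terms of $U_\eps$ and~$T_\eps$ shows that $\norm{V_\eps(t)}\le e^{\lvert t\rvert\norm T}$. So $U_\eps(t)$ obeys this bound as an operator on~$\F^2$.

Since $\norm{(1-J)R^{1/2}}\le\sqrt\eps$, we have $\norm{(X_\eps-X)\xi}\le C\sqrt\eps\,\norm\xi_2$. Duhamel's formula now gives
\[
\norm{U_\eps(t)\xi-U_\delta(t)\xi}\le C\lvert t\rvert e^{\lvert t\rvert\norm T}\bigl(\sqrt\eps+\sqrt\delta\bigr)\norm\xi_2.
\]
Therefore, $U_\eps(t)$ converges strongly as $\eps\to0$, locally uniformly in~$t$, to a strongly continuous group of unitaries~$U(t)$. Since $T_\eps\to T$ strongly, the Dyson series shows that $V_\eps(t)$ converges in the same sense to some~$V(t)$. Then $U(t)R=RV(t)$. Thus $U(t)$ restricts to a strongly continuous group on~$\F^2$.

Passing to the limit also gives $U(t)\xi-\xi=\int_0^tU(s)X\xi\dd s$ for $\xi\in\F^2$. So $\F^2$ is an invariant dense subspace on which the generator of~$U$ agrees with~$X$. Hence this generator is~$\bar X$, and we write $e^{tX}$ for~$U(t)$.

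It remains to prove~\eqref{eq:covariance}. Let $\xi,\eta\in\F^2$, and put $\xi_t\coloneqq e^{tX}\xi$, $\eta_t\coloneqq e^{tX}\eta$ and $Y_t\coloneqq\Ad_t^XY$. The curve $X\xi_t$ is continuous in~$\F^1$, so $\xi_t$ is differentiable in~$\F^1$. Hence
\[
\partial_t\braket{\eta_t}{Y_t\xi_t}
=\braket{X\eta_t}{Y_t\xi_t}+\braket{\eta_t}{[X,Y_t]\xi_t}+\braket{\eta_t}{Y_tX\xi_t}.
\]
This vanishes because \ref{R1} and~\ref{R2} extend to~$\F^2$ by continuity. So $e^{-tX}Y_te^{tX}=Y$ on~$\F^2$, which is an invariant core for $\bar Y$ and~$\bar Y_t$. The same computation with~\ref{R3} treats functions.
\end{proof}

Now let $\pi$ be any exponentiable representation. For a word $w=(Z_1,\dots,Z_n)$, let $E_w(t)\coloneqq e^{t_1Z_1}\dotsm e^{t_nZ_n}$. By~\eqref{eq:covariance}, these unitaries leave~$\D^\infty$ invariant. For $\xi\in\D^\infty$ and a smooth family~$Z$, the vector
\[
Z(t)E_w(t)\xi=E_w(t)\bigl(\Ad_w(t)^{-1}Z(t)\bigr)\xi
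\]
depends continuously on~$t$, by Lemma~\ref{lem:flow} and~\ref{R4}. So $E_w(t)\xi$ is continuously differentiable, with
\begin{equation}
\label{eq:dE}
\partial_jE_w(t)\xi=Y_j(t)E_w(t)\xi.
\end{equation}

Let $\Ker$ be the direct sum over all words~$w$ of the spaces $\Cci(\R^n\times M)$, where $n$ is the length of~$w$. We denote elements of the summands by $[w,f]$ and call them \emph{kernels}. Define
\begin{equation}
\label{eq:Phi}
\Phi_\pi[w,f]\coloneqq\int_{\R^n}f_t\,E_w(t)\dd t\in\Bound(\F).
\end{equation}
Then $\norm{\Phi_\pi[w,f]}\le\int\norm{f_t}_\infty\dd t$. We make~$\Ker$ a $^*$-algebra by
\begin{alignat*}{2}
[w,f]\cdot[w',f']&\coloneqq[ww',f''],&\qquad f''_{(t,t')}&\coloneqq f_t\cdot\Ad_w(t)f'_{t'},\\
[w,f]^*&\coloneqq[w^{\mathrm{op}},f^*],&\qquad f^*_{(-t_n,\dots,-t_1)}&\coloneqq\Ad_w(t)^{-1}\overline{f_t},
\end{alignat*}
where $w^{\mathrm{op}}$ is the reversed word. By~\eqref{eq:covariance}, $\Phi_\pi$ is a $^*$-homomorphism.

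Let $\Ker_0$ be spanned by the \emph{regular} kernels, that is, those with $f\in\Cci(\Reg(w))$. The families~\eqref{eq:Yj} for~$ww'$ are the $Y_j(t)$ and the $\Ad_w(t)Y'_j(t')$. Those for~$w^{\mathrm{op}}$ are the $\Ad_w(t)^{-1}Y_j(t)$. Hence $\Ker_0$ is a $^*$-ideal in~$\Ker$.

\begin{lemma}
\label{lem:parts}
Let $Z(t)$ be a smooth family, and let $f,c_j\in\Cci(\Reg(w))$ satisfy $f_tZ(t)=\sum_jc_{j,t}Y_j(t)$. Put
\[
f'\coloneqq\sum_j\bigl(-\partial_jc_j+\tfrac12Y_j(c_j)\bigr)-\tfrac12Z(f).
\]
Then $\int f_tZ(t)E_w(t)\xi\dd t=\Phi_\pi[w,f']\xi$ for all $\xi\in\D^\infty$.
\end{lemma}

\begin{proof}
By~\ref{R4}, the following operators on~$\D^\infty$ are equal:
\[
\varphi(f_t)\pi^\infty(Z(t))=\sum_j\varphi(c_{j,t})\pi^\infty(Y_j(t))+\tfrac12\varphi\Bigl(\sum_jY_j(c_j)_t-Z(f)_t\Bigr).
\]
Now use~\eqref{eq:dE} and integrate by parts in~$t$.
\end{proof}

We apply this to a constant family $X\in\g$, using Lemma~\ref{lem:regular} and~\ref{R3}. For each $a\in\Ker_0$, we get an element $Xa\in\Ker_0$, chosen independently of~$\pi$, such that $\Phi_\pi(a)$ maps into the domain of~$\bar X$ and
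\begin{equation}
\label{eq:Xa}
\bar X\,\Phi_\pi(a)=\Phi_\pi(Xa).
\end{equation}
This holds on~$\D^\infty$ at first, and then on~$\F$ because $\bar X$ is closed.

\begin{definition}
The $\Cst$-algebra $\Cst(\g)$ is the Hausdorff completion of~$\Ker_0$ for the seminorm $\sup_\pi\norm{\Phi_\pi(a)}$, where $\pi$ runs through the exponentiable representations on Hilbert spaces.
\end{definition}

It is separable because there are only countably many words.

Given a real-valued $\chi\in\Cci(M)$, choose a word~$w$ that contains all~$X_i$ whose support meets $\supp\chi$. Then $\{0\}\times\supp\chi\subseteq\Reg(w)$. Choose $g\in\Cci(\Reg(w))$ with $g_0=\chi$ and $\psi\in\Cci(\R^n)$ with integral~$1$. Define the \emph{mollifiers}
\begin{equation}
\label{eq:mollifier}
P_\eps\coloneqq[w,\eps^{-n}\psi(t/\eps)\,g]\in\Ker_0,\qquad 0<\eps\le1.
\end{equation}

\begin{proposition}
\label{pro:integrate}
For any exponentiable representation~$\pi$ on a Hilbert module, $\Phi_\pi$ extends to a representation of $\Cst(\g)$.
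\end{proposition}

\begin{proof}
We have $\Phi_{\pi\otimes\E}=\Phi_\pi\otimes1$. If $\E$ is a Hilbert space with a faithful representation of~$D$, then tensoring preserves norms. So $\Phi_\pi$ is bounded. It is nondegenerate because $\Phi_\pi(P_\eps)\to\chi$ strongly.
\end{proof}

\section{Differentiation}
\label{sec:differentiation}

Write $B\coloneqq\Cst(\g)$, and let $B_0$ be the image of~$\Ker_0$ in~$B$. Identities in~$B$ may be checked by applying the representations~$\Phi_\pi$. By~\eqref{eq:Xa}, $a\mapsto Xa$ is well defined on~$B_0$ and commutes with right multiplication. Left multiplication by functions gives a nondegenerate $^*$-homomorphism from $\Cont_0(M)$ to the multiplier algebra of~$B$. These operators satisfy \ref{R1}--\ref{R4} for the inner product~$a^*b$, because $\Phi_\pi(a)$ maps into~$\D^\infty$.

Let $aX\coloneqq-(Xa^*)^*$. Then $\Phi_\pi(aX)=\Phi_\pi(a)X$ on~$\D^\infty$. So $[X,a]\coloneqq Xa-aX$ defines a derivation of~$B_0$ that commutes with the involution.

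Given a representation~$\sigma$ of~$B$ on~$\F$, let $\D_\sigma$ be the span of $\sigma(B_0)\F$. Define
\[
\varphi(f)\sigma(a)\xi\coloneqq\sigma(fa)\xi,\qquad
\mathrm d\sigma(X)\,\sigma(a)\xi\coloneqq\sigma(Xa)\xi.
\]
The operator $\mathrm d\sigma(X)$ is well defined because $b^*(Xa)=-(Xb)^*a$. We obtain a representation~$\mathrm d\sigma$ of~$\g$, the \emph{derivative} of~$\sigma$. We have to show that it is integrable.

\begin{lemma}
\label{lem:multiplier}
For each letter $Z=X_i$, there is a strictly continuous group of unitary multipliers~$u^Z_s$ of~$B$ that acts by~$e^{sZ}$ in each representation~$\Phi_\pi$. For $a\in B_0$, we have $\partial_su_s^Za=u_s^Z(Za)$.
\end{lemma}

\begin{proof}
By~\eqref{eq:Xa}, the function $s\mapsto e^{sZ}\Phi_\pi(a)$ is Lipschitz with constant~$\norm{Za}$, for all~$\pi$. Its average against a function $h\in\Cci(\R)$ is the image of $[Z,h\otimes\chi]\cdot a\in B_0$, where $\chi=1$ on a sufficiently large compact set. Let $h$ approach the point mass at~$s$. These elements then converge in~$B$, and we call their limit~$u_s^Za$. The remaining claims follow by applying the~$\Phi_\pi$.
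\end{proof}

Call a family $(a_\eps)_{0<\eps\le1}$ in~$B_0$ \emph{mollifying} if it is a finite sum of families $[w,\eps^{-n}\psi(t/\eps)g]$ with arbitrary $\psi\in\Cci(\R^n)$ and $g\in\Cci(\Reg(w))$. The next lemma is a form of Friedrichs' commutator lemma.

\begin{lemma}
\label{lem:Friedrichs}
A mollifying family~$(a_\eps)$ is bounded and converges strictly, as $\eps\to0$, to a function $f\in\Cci(M)$. For $X\in\g$, the family $[X,a_\eps]$ is again mollifying, and its limit is~$X(f)$.
\end{lemma}

\begin{proof}
Let $a_\eps=[w,f^\eps]$ with $f^\eps=\eps^{-n}\psi(t/\eps)g$. Then $\norm{a_\eps}\le\norm\psi_1\norm g_\infty$. By Lemma~\ref{lem:multiplier}, formula~\eqref{eq:Phi} holds as a strict integral in the multiplier algebra of~$B$. So $a_\eps$ converges strictly to $(\int\psi)\,g_0$. On~$\D^\infty$, we have
\[
\Phi_\pi([X,a_\eps])=\int\Bigl(X(f^\eps_t)+f^\eps_t\cdot\bigl(X-\Ad_w(t)X\bigr)\Bigr)E_w(t)\dd t.
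\]
The first summand gives a mollifying family. For the second, Taylor's theorem gives smooth families~$W_k$ with $X-\Ad_w(t)X=\sum_kt_kW_k(t)$. Write $gW_k=\sum_jc_{kj}Y_j$ by Lemma~\ref{lem:regular}, and let $\psi_k(t)\coloneqq t_k\psi(t)$. By Lemma~\ref{lem:parts}, the second summand is the kernel with the function
\[
-\sum_{j,k}\eps^{-n}(\partial_j\psi_k)(t/\eps)\,c_{kj}
+\eps^{-n}\psi(t/\eps)\sum_kt_k\Bigl(\sum_j\bigl(\tfrac12Y_j(c_{kj})-\partial_jc_{kj}\bigr)-\tfrac12W_k(g)\Bigr).
\]
This is mollifying as well. Finally, for $b,b'\in B_0$,
\[
b^*[X,a_\eps]b'=-(Xb)^*a_\eps b'-b^*a_\eps(Xb')\longrightarrow b^*X(f)b'.\qedhere
\]
\end{proof}

\begin{proposition}
\label{pro:dense}
The subspace $(1+\Delta)B_0$ is dense in~$B$. Hence $\mathrm d\sigma$ is integrable for every representation~$\sigma$ of~$B$.
\end{proposition}

\begin{proof}
The closure of $(1+\Delta)B_0$ is a right ideal. If it is proper, then some state~$\omega$ of~$B$ vanishes on it. Let $P=P_\eps$ be as in~\eqref{eq:mollifier}, and let $Q\coloneqq P^*P$. For $X\in\g$,
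\[
-\tfrac12(X^2Q+QX^2)=(PX)^*(PX)-\tfrac12[X,[X,Q]].
\]
We sum this over $X=X_i$. Only finitely many terms are non-zero, and they are indexed by a finite set that does not depend on~$\eps$. We get
\[
0=\operatorname{Re}\omega\bigl((1+\Delta)Q\bigr)\ge\omega(Q)-\tfrac12\sum_i\omega\bigl([X_i,[X_i,Q]]\bigr).
\]
By Lemma~\ref{lem:Friedrichs} and the Leibniz rule, $Q$ and $[X_i,[X_i,Q]]$ are bounded and converge strictly to $\chi^2$ and $X_i(X_i(\chi^2))$, respectively. Therefore,
\[
\omega(\chi^2)\le\tfrac12\Bigl\lVert\sum_iX_i\bigl(X_i(\chi^2)\bigr)\Bigr\rVert_\infty.
\]
For the functions~$\chi_k$ in~\eqref{eq:complete}, the left side tends to~$1$ and the right side tends to~$0$. This is a contradiction.
\end{proof}

\section{Integration versus differentiation}
\label{sec:versus}

By Propositions \ref{pro:dense} and~\ref{pro:commutator}, $\mathrm d\sigma$ is exponentiable. So we may integrate it.

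\begin{proposition}
\label{pro:inverse}
We have $\Phi_{\mathrm d\sigma}=\sigma$ for every representation~$\sigma$ of~$B$, and $(\mathrm d\Phi_\pi)^\infty=\pi^\infty$ for every exponentiable representation~$\pi$ of~$\g$.
\end{proposition}

\begin{proof}
Extend~$\sigma$ to multipliers. By Lemma~\ref{lem:multiplier}, the generator of $\sigma(u^Z_s)$ extends $\mathrm d\sigma(Z)$. The closure of $\mathrm d\sigma(Z)$ is itself the generator of a unitary group, and one such generator cannot properly extend another. So $\sigma(u^Z_s)=e^{s\,\mathrm d\sigma(Z)}$. Applying~$\sigma$ to the strict integral~\eqref{eq:Phi} gives $\Phi_{\mathrm d\sigma}=\sigma$.

By~\eqref{eq:Xa}, $\mathrm d\Phi_\pi$ is a restriction of~$\pi^\infty$. Both are exponentiable. So they have the same closures, for the same reason as above. They also have the same~$\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{the:main}}]
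The first claim in~\ref{main:a} is Proposition~\ref{pro:commutator}. A maximal exponentiable representation~$\pi$ extends $\mathrm d\Phi_\pi$, so it is integrable by Proposition~\ref{pro:dense}.

The map~$\Phi_\pi$ depends only on~$\pi^\infty$. So Proposition~\ref{pro:inverse} shows that $\pi\mapsto\Phi_\pi$ and $\sigma\mapsto(\mathrm d\sigma)^\infty$ are mutually inverse bijections. Property~(2) holds because $\Phi_{\pi\otimes\E}=\Phi_\pi\otimes1$.

If a bounded module map intertwines $\sigma$ and~$\sigma'$, then it intertwines $\mathrm d\sigma$ and~$\mathrm d\sigma'$. Hence it intertwines their closures and their maximal extensions. Conversely, if it intertwines $\pi$ and~$\pi'$, then it intertwines the resolvents of the closures. Hence it intertwines the unitary groups and the integrals~\eqref{eq:Phi}. This proves~(1).

Uniqueness follows as in \cite[Proposition~3.7]{Meyer}. Given two $\Cst$-algebras with our properties, the identity representation of each corresponds to a morphism from the other one. These two morphisms are mutually inverse by (1) and~(2).
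\end{proof}

The next proposition shows that no information is lost by working with~$\D_\sigma$. Apart from our convention that vectors have compact support, it makes $\Cst(\g)$ a $\Cst$-hull in the sense of~\cite{Meyer}.

\begin{proposition}
Let $\pi$ be maximal and integrable, and let $\sigma=\Phi_\pi$. For each $\xi\in\D$, there are $\xi_\eps\in\D_\sigma$ with $\xi_\eps\to\xi$ and $p\xi_\eps\to p\xi$ for every product~$p$ of elements of~$\g$.
\end{proposition}

\begin{proof}
Choose a real-valued~$\chi$ with $\chi\xi=\xi$, and let $\xi_\eps\coloneqq\sigma(P_\eps)\xi$. Then $\xi_\eps\to\xi$. Commuting the factors of~$p$ past~$P_\eps$ writes $p\xi_\eps$ as a finite sum of mollifying families applied to fixed vectors. So $p\xi_\eps$ converges by Lemma~\ref{lem:Friedrichs}. The limit is~$p\xi$ because the operators~$\bar X$ are closed.
\end{proof}

\section{Lie groupoids}
\label{sec:groupoids}

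This section proves Theorem~\ref{the:groupoid}. Let $G$ be as in that theorem, let $\g=\Gc(A)$, and write $G^y\coloneqq r^{-1}(y)$. For a word $w=(Z_1,\dots,Z_n)$, define
\[
q=q_w\colon\R^n\times M\to G,\qquad
q_w(t,y)\coloneqq\bigl(\Theta^{Z_n}_{t_n}\circ\dots\circ\Theta^{Z_1}_{t_1}(y)\bigr)^{-1}\in G^y.
\]
The derivative of $q_w(\cdot\,,y)$ at~$t$ is the map $c\mapsto\sum_jc_jY_j(t)(y)$, followed by an isomorphism from~$A_y$ to the tangent space of~$G^y$. So $\Reg(w)$ is the set where $q_w$ is a submersion. A vector field $\sum_jc_j\partial_j$ is tangent to the fibres of~$q_w$ if and only if $\sum_jc_jY_j=0$. We call such vector fields \emph{vertical}.

The flows are right invariant. Hence, in the representation~$\pi_G$,
\[
(E_w(t)k)(g)=J_w(t,r(g))\;k\bigl(q_w(t,r(g))^{-1}g\bigr)
\]
for a positive smooth function $J=J_w$ on $\R^n\times M$. For $f\in\Cci(\Reg(w))$, let $q_!f\in\Cci(G)$ be the function for which $(q_!f)\,\alpha^y$ is the image of the measure $f(t,y)J(t,y)\dd t$ under $q_w(\cdot\,,y)$, for each $y\in M$. Then $\Phi_{\pi_G}[w,f]$ is left convolution by~$q_!f$. So $\Phi_{\pi_G}$ is a $^*$-homomorphism
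\[
\Psi\colon\Cst(A)\to\Cst(G),\qquad\Psi[w,f]=q_!f.
\]

The~$X_i$ span~$A$, and $G^y$ is connected. So every element of~$G^y$ is of the form $q_w(t,y)$. We may make $(t,y)$ regular by prefixing letters that span~$A_y$, with parameter~$0$. A partition of unity now gives $\Psi(\Ker_0)=\Cci(G)$. Thus $\Psi$ is surjective.

For the rest of this section, fix an exponentiable representation~$\pi$ on a Hilbert space~$\Hs$, and write $\Phi=\Phi_\pi$. We are going to show that $\Phi$ factors through~$\Psi$. A \emph{box} is an open set $V\subseteq\Reg(w)$ on which $q_w$ is diffeomorphic to a projection $O\times(-1,1)^m\to O$, with $O\subseteq G$ open and Hausdorff. Boxes cover $\Reg(w)$.

\begin{lemma}
\label{lem:descent}
For each box $V\to O$, there is a unique linear map $\Lambda_V\colon\Cc(O)\to\Bound(\Hs)$ that is continuous in the inductive limit topology and satisfies $\Lambda_V(q_!f)=\Phi[w,f]$ for all $f\in\Cci(V)$.
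\end{lemma}

\begin{proof}
For a vertical vector field $W=\sum_jc_j\partial_j$ with $c_j\in\Cci(V)$, put
\[
\delta(W)\coloneqq\sum_j\bigl(\partial_jc_j-\tfrac12Y_j(c_j)\bigr),\qquad
\dive_J(W)\coloneqq J^{-1}\sum_j\partial_j(Jc_j).
\]
By Lemma~\ref{lem:parts} with $Z=0$, the kernel $[w,\delta(W)]$ vanishes in every exponentiable representation. This applies to~$\pi_G$, so $q_!\delta(W)=0$. We also have $q_!\dive_J(W)=0$ by the divergence theorem on the fibres of~$q$.

Let $\kappa(W)\coloneqq\delta(W)-\dive_J(W)$. Since $\sum_jc_jY_j=0$, we have $\kappa(hW)=h\kappa(W)$ for all smooth functions~$h$. Taking $h=\overline{\kappa(W)}$ gives $q_!(\lvert\kappa(W)\rvert^2)=0$. Hence $\delta(W)=\dive_J(W)$.

Now let $f\in\Cci(V)$ satisfy $q_!f=0$. By the Poincar\'e Lemma with compact supports on the fibres $(-1,1)^m$, there is a vertical~$W$ as above with $f=\dive_J(W)$. So $f=\delta(W)$ and $\Phi[w,f]=0$. Thus $\Lambda_V$ is well defined on $\Cci(O)$.

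Finally, choose a smooth function~$\beta$ on~$V$, with support proper over~$O$, such that $q_!(\beta\cdot(k\circ q))=k$ for all $k\in\Cci(O)$. Then $\Lambda_V(k)=\Phi[w,\beta\cdot(k\circ q)]$. So $\norm{\Lambda_V(k)}\le C_K\norm k_\infty$ if $k$ is supported in a compact set $K\subseteq O$. Hence $\Lambda_V$ extends uniquely to $\Cc(O)$.
\end{proof}

Continuous linear maps $\Cc(O)\to\Bound(\Hs)$ for open Hausdorff sets $O\subseteq G$ have germs, and these form an \'etale space over~$G$. For $(t,y)\in\Reg(w)$, let $\gamma_w(t,y)$ be the germ of~$\Lambda_V$ at $q_w(t,y)$, where $V$ is any box around $(t,y)$. This is a continuous map from $\Reg(w)$ to the \'etale space.

\begin{lemma}
\label{lem:monodromy}
If the source fibres of~$G$ are simply connected, then $\gamma_w(t,y)$ depends only on the arrow $q_w(t,y)$.
\end{lemma}

\begin{proof}
Let $Z$ be a letter and $s\in\R$. Let $u$ be the unitary multiplier of $\Cst(G)$ that represents~$e^{sZ}$ in~$\pi_G$. Right multiplication by~$u$ moves functions along the diffeomorphism $g\mapsto\Theta^Z_s(g^{-1})^{-1}$ and multiplies them by a positive smooth function. Hence the formula $\Lambda'(k\cdot u)\coloneqq\Lambda(k)e^{sZ}$ defines a bijection $\gamma\mapsto\gamma\cdot e^{sZ}$ on germs, which covers this diffeomorphism. We claim that the following rules hold for $(t,y)\in\Reg(w)$.
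\begin{enumerate}
\item Inserting further letters with parameter~$0$ into~$w$ does not change $\gamma_w(t,y)$.
\item We have $\gamma_{wZ}((t,s),y)=\gamma_w(t,y)\cdot e^{sZ}$.
\end{enumerate}
In both cases, the new point is regular for the longer word~$w'$. Let $f$ be supported in a small neighbourhood of $(t,y)$. Let $f^\eps$ be the product of~$f$ with an approximate point mass in the new variables, at $0$ or at~$s$, respectively. Then $(q_{w'})_!f^\eps$ converges in the inductive limit topology to $q_!f$ or to $(q_!f)\cdot u$, respectively. At the same time, $\Phi[w',f^\eps]$ converges strongly to $\Phi[w,f]$ or to $\Phi[w,f]e^{sZ}$. Both rules now follow from Lemma~\ref{lem:descent}.

Fix $y\in M$. Let $\Omega$ be the set of all germs $\gamma_w(t,y)$, as a subspace of the restriction of the \'etale space to~$G^y$. It maps onto~$G^y$. By~(2), it is invariant under the bijections $\gamma\mapsto\gamma\cdot e^{sZ}$.

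We show that $\Omega\to G^y$ is a covering. Given $g\in G^y$, choose a word~$v$ whose letters form a basis of the fibre of~$A$ at the source of~$g$. Applying the flows of~$v$ with parameter~$\tau$ to~$g$ defines a diffeomorphism from a ball~$U$ around~$0$ onto a neighbourhood~$O'$ of~$g$ in~$G^y$. Let $\Omega_g$ be the fibre of~$\Omega$ at~$g$. Since the flows act bijectively on~$\Omega$, we get a bijection
\[
U\times\Omega_g\to\Omega|_{O'},\qquad(\tau,\gamma)\mapsto\gamma\cdot E_v(\tau).
\]
For $\gamma=\gamma_w(t,y)$, rule~(2) gives $\gamma\cdot E_v(\tau)=\gamma_{wv}((t,\tau),y)$, which is continuous in~$\tau$. So $\Omega|_{O'}$ is a disjoint union of continuous sections over~$O'$. Such sections are open in an \'etale space. Thus $O'$ is evenly covered.

Next we show that $\Omega$ is path connected. Fix a word~$w_0$ whose letters span~$A_y$. For any $w$ and~$t$, the points $((0,\lambda t),y)$ with $\lambda\in[0,1]$ are regular for~$w_0w$. Their germs form a path in~$\Omega$. If $(t,y)$ is regular for~$w$, then rule~(1) shows that this path joins $\gamma_{w_0}(0,y)$ to $\gamma_w(t,y)$.

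The inversion identifies $G^y$ with a source fibre. So $G^y$ is simply connected, and the connected covering $\Omega\to G^y$ is bijective.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{the:groupoid}}]
It remains to prove that $\Psi$ is isometric if the source fibres are simply connected. By Lemma~\ref{lem:monodromy}, the maps~$\Lambda_V$ agree on the overlaps of their domains, and these domains cover~$G$.

For $\xi,\eta\in\Hs$, the functionals $\braket\xi{\Lambda_V(\cdot)\eta}$ are complex Radon measures on the sets~$O$. Choose countably many such sets that cover~$G$, and cut them into disjoint Borel pieces. In this way, the measures glue to a measure~$\mu_{\xi,\eta}$ on~$G$ that has finite variation on compact sets. If $k=\sum k_l$ with $k_l\in\Cc(O_l)$, then
\[
\sum_l\braket\xi{\Lambda_{V_l}(k_l)\eta}=\int_Gk\dd\mu_{\xi,\eta}.
\]
So $\Lambda(k)\coloneqq\sum_l\Lambda_{V_l}(k_l)$ is well defined for $k\in\Cc(G)$, even if $G$ is not Hausdorff. Its matrix coefficients are continuous in the inductive limit topology.

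A partition of unity shows that $\Lambda\circ\Psi=\Phi$ on~$\Ker_0$. Since $\Psi(\Ker_0)=\Cci(G)$, the map~$\Lambda$ is a nondegenerate $^*$-homomorphism on $\Cci(G)$. By continuity, it is one on $\Cc(G)$.

We now use Renault's Disintegration Theorem in the following form: a nondegenerate $^*$-representation of $\Cc(G)$ on a Hilbert space whose matrix coefficients are continuous in the inductive limit topology is bounded by the $I$-norm. See \cite{Renault}, and \cite[Theorem~7.8]{MW} for non-Hausdorff groupoids; for Hausdorff groupoids, see also \cite[Corollary~6.2]{BHM}. So $\Lambda$ extends to $\Cst(G)$. Therefore, $\norm{\Phi_\pi(a)}\le\norm{\Psi(a)}$ for all $a\in\Ker_0$ and all~$\pi$.
\end{proof}

\section{Non-integrable Lie algebroids}
\label{sec:nonintegrable}

Now let $A$ be an arbitrary Lie algebroid. The following lemma reduces some questions about $\Cst(A)$ to Theorem~\ref{the:groupoid}.

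\begin{lemma}
\label{lem:restrict}
Let $F\subseteq M$ be a closed submanifold to which the anchor is tangent. Restricting kernels to~$F$ identifies $\Cst(A|_F)$ with the quotient of $\Cst(A)$ by the ideal generated by $\Cont_0(M\setminus F)$.
\end{lemma}

\begin{proof}
The representations of the quotient correspond to the maximal exponentiable representations of~$A$ for which $\varphi$ factors through $\Cont_0(F)$. A section that vanishes on~$F$ is a finite sum $\sum f_iX_i$ with $f_i|_F=0$, and then also $X_i(f_i)|_F=0$. By~\ref{R4}, it acts by zero in such a representation. So these representations are exactly the maximal exponentiable representations of~$A|_F$.

Use the generating family $(X_i|_F)$ for~$A|_F$. Restriction maps the regular kernels for~$A$ onto those for~$A|_F$, and it is compatible with~\eqref{eq:Phi}. Hence the two norms agree.
\end{proof}

\begin{example}
\label{exa:monopole}
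Let $M=S^2\times\R$, with coordinate~$a$ on~$\R$, and let $\omega$ be an area form on~$S^2$ of total mass~$1$. Let $A$ be the sum of the tangent bundle along~$S^2$ and the trivial line bundle, with the bracket twisted by~$a\omega$. The monodromy group along the leaf $S^2\times\{a\}$ is~$a\Z$. These groups are not uniformly discrete near $a=0$. So $A$ is not the Lie algebroid of any Lie groupoid \cite[Theorem~4.1]{CF}.

The restriction of~$A$ to a leaf integrates to a transitive groupoid with simply connected source fibres and isotropy group $\R/a\Z$. Functions of~$a$ are central multipliers of $\Cst(A)$. By Lemma~\ref{lem:restrict}, Theorem~\ref{the:groupoid} and \cite[Theorem~3.1]{MRW}, the fibre of $\Cst(A)$ at~$a$ is $\Cst(\R/a\Z)\otimes\mathbb K(L^2S^2)$. Thus the irreducible integrable representations of~$A$ are parametrised by the pairs $(a,\lambda)\in\R^2$ with $a\lambda\in2\pi\Z$. This is Dirac's quantisation condition for a magnetic monopole.
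\end{example}

\begin{theorem}
\label{the:deformation}
For every Lie algebroid~$A$, there is a separable $\Cont[0,1]$-algebra~$\mathcal C$ with fibre $\Cont_0(A^*)$ at~$0$ that fits into an extension
\[
0\to\Cont_0\bigl((0,1],\Cst(A)\bigr)\to\mathcal C\to\Cont_0(A^*)\to0.
\]
It defines an analytic index in $\mathrm{KK}(\Cont_0(A^*),\Cst(A))$. If the leaves~$L$ for which $A|_L$ integrates to a Lie groupoid have dense union in~$M$, then $\mathcal C$ is a continuous field.
\end{theorem}

\begin{proof}
Let $\T\coloneqq\R/2\pi\Z$, and put $\hbar\coloneqq\sin\tau$ for $\tau\in\T$. Let $A'$ be the pull-back of~$A$ to $M\times\T$, with the anchor and the bracket multiplied by~$\hbar$. The~$X_i$, viewed as independent of~$\tau$, generate $\Gc(A')$ and have a complete Laplacian. Functions of~$\tau$ commute with all flows. So $\Cst(A')$ is a $\Cont(\T)$-algebra. Let $\mathcal C$ be its restriction to $\tau\in[0,\pi/2]$, which we parametrise by $\hbar\in[0,1]$.

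Lemma~\ref{lem:restrict} describes the fibres. At $\hbar=0$, the bracket and the anchor vanish. This Lie algebroid is integrated by the vector bundle~$A$, so the fibre is $\Cont_0(A^*)$ by Theorem~\ref{the:groupoid}. For $\hbar>0$, the map $X\mapsto\hbar X$ identifies the restriction of~$A'$ with~$A$. So the fibre is $\Cst(A)$. A regular kernel $b=[w,f]$ for~$A'$ has the value
\begin{equation}
\label{eq:bh}
b_\hbar=\int f(t,\cdot\,,\hbar)\,E_w(\hbar t)\dd t=[w,\hbar^{-n}f(t/\hbar,\cdot\,,\hbar)]\in\Cst(A).
\end{equation}
This is norm continuous in $\hbar>0$. So evaluation maps the ideal $\Cont_0((0,1])\,\mathcal C$ into $\Cont_0((0,1],\Cst(A))$. This map is $\Cont[0,1]$-linear and an isomorphism on each fibre, hence an isomorphism.

The resulting extension has a contractible ideal and a nuclear quotient. So evaluation at~$0$ is a KK-equivalence. The analytic index is its inverse, followed by evaluation at~$1$.

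The function $\hbar\mapsto\norm{b_\hbar}$ is always upper semicontinuous. It remains to prove $\liminf_{\hbar\to0}\norm{b_\hbar}\ge\norm{b_0}$ for $b$ in the span of the regular kernels. Let $x$ lie in a leaf~$L$ for which $A|_L$ integrates to a Lie groupoid, and let $S$ be the source fibre at~$x$ of this groupoid. Each $X\in\Gc(A)$ gives a right invariant vector field on~$S$, which is complete because its anchor is complete. As in Section~\ref{sec:tautological}, Lie derivatives of half-densities define an exponentiable representation of~$A$ on $L^2(S)$.

Choose a chart that identifies a neighbourhood of the unit in~$S$ with a neighbourhood of~$0$ in~$A_x$ and is tangent to the identity. Let $d=\dim A_x$. For $\xi\in\Cci(A_x)$ and small~$\hbar$, the half-density $\xi_\hbar(v)\coloneqq\hbar^{-d/2}\xi(v/\hbar)$ is a vector in $L^2(S)$ of norm~$\norm\xi$.

In the coordinate $v/\hbar$, the diffeomorphism underlying $E_w(\hbar t)$ converges to the translation by $\sum_jt_jZ_j(x)$ as $\hbar\to0$. The convergence is in~$\Cont^1$, uniformly for $t$ and the coordinate in compact sets. By~\eqref{eq:bh},
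\[
\lim_{\hbar\to0}\braket{\eta_\hbar}{b_\hbar\xi_\hbar}=\braket\eta{b_{0,x}\xi}
\]
for $\xi,\eta\in\Cci(A_x)$. Here $b_{0,x}$ is the convolution operator on $L^2(A_x)$ whose Fourier transform is the restriction of~$b_0$ to~$A_x^*$. Thus $\liminf\norm{b_\hbar}\ge\sup_{A_x^*}\lvert b_0\rvert$. Such points~$x$ are dense, so the claim follows.
\end{proof}

The density hypothesis holds in Example~\ref{exa:monopole}. If $A$ is the Lie algebroid of a groupoid~$G$ with simply connected source fibres, then the adiabatic groupoid of~$G$ has simply connected source fibres as well. In that case, Theorem~\ref{the:groupoid} identifies the extension in Theorem~\ref{the:deformation} with the one that defines the analytic index for full groupoid $\Cst$-algebras in \cite{Connes,MP}.

\end{document}
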